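\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\begin{document}

\title{Thin branes and accelerating dust universes in nonlinear $f(R,T)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a braneworld, matter is confined to a hypersurface of a five-dimensional bulk. We derive the conditions that such a thin brane must obey in $f(R,T)$ gravity, for an arbitrary function of the Ricci scalar $R$ and of the matter trace $T$. Existing junction conditions exclude tension and dust when $f$ is nonlinear in $T$. We show that both are allowed by a class of nonlinear functions whose Hessian degenerates at high density. For $f=R+2\lambda T$, we prove that the accelerating law $a\propto t^{5/3}$ reported earlier cannot occur on a thin dust brane. For nonlinear $f$, we construct exact solutions with an empty, asymptotically anti-de Sitter bulk, in which a dust brane passes from a standard matter era to $a\propto t^{1/\alpha}$, for any $0<\alpha<1$. Their past expansion can be made arbitrarily close to that of flat $\Lambda$CDM. A second family gives the Friedmann equation in closed form.
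\end{abstract}

\section{Introduction}\label{sec:int}

Attempts to extend General Relativity to high energies often call for extra dimensions. In M-theory, gauge fields may be bound to the boundaries of space-time while gravity fills its interior \citep{hw}. This suggests treating the observed universe as a brane in a five-dimensional bulk.

The Randall--Sundrum (RS) models are the simplest versions of this idea. The first uses two branes to address the hierarchy problem \citep{rs1}. The second, RSII, has a single brane of positive tension in an anti-de Sitter (AdS) bulk, whose warping keeps gravity four-dimensional at long distances \citep{rs2}. Its cosmology is known exactly \citep{bdel,kraus}. It has been extended to bulks with a scalar field \citep{cr,lrm,bd,davis} and to $f(R)$ gravity \citep{dss,bal}.

In $f(R,T)$ gravity, the action also depends on the trace $T$ of the energy-momentum tensor \citep{harko}. Work on branes in this theory has dealt mostly with static thick branes \citep{blm,gu,rmbl,ejz}. RSII cosmology was taken up by \citet{mc}. For $f=R+2\lambda T$, one value of $\lambda$ and pressureless matter, they reported $a\propto t^{5/3}$, with a constant deceleration parameter $q=-0.4$. That solution has no decelerated era, and no junction conditions were imposed on it.

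Junction conditions came later. For $f$ nonlinear in $T$, \citet{rosa} required the surface energy-momentum tensor to be traceless, in order to avoid products of distributions (see also \citealt{rosa2}; the linear case is treated by \citealt{rk}). This leaves no room for a brane with positive tension and dust. To our knowledge, no cosmology of such a brane has been obtained for $f$ nonlinear in $T$.

The aim of this work is to obtain one. In Section~\ref{sec:frt} we write the field equations for matter arranged in sheets. In Section~\ref{sec:fe} we take the thin limit for arbitrary $f$, and find nonlinear theories in which the trace need not vanish. In Section~\ref{sec:mdu} we rule out power-law acceleration in the linear theory, and construct nonlinear models in which any accelerating power law, $t^{5/3}$ included, follows an ordinary matter era.

\section{The $f(R,T)$ gravity in five dimensions}\label{sec:frt}

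We use the signature $(-++++)$ and the action
\begin{equation}
S=\int d^5x\sqrt{-g}\left[\frac{f(R,T)}{2\kappa^2}+\mathcal L_m\right],
\end{equation}
with any bulk cosmological constant included in $f$. With $T_{AB}=g_{AB}\mathcal L_m-2\,\partial\mathcal L_m/\partial g^{AB}$, the field equations are \citep{harko}
\begin{equation}\label{fe0}
f_RR_{AB}-\tfrac12fg_{AB}+(g_{AB}\Box-\nabla_A\nabla_B)f_R
=\kappa^2T_{AB}-f_T\frac{\partial T}{\partial g^{AB}} .
\end{equation}
Subscripts $R$, $T$, and later $n$, $\phi$ and $z$, denote derivatives.

The last term of Eq.~(\ref{fe0}) has to be computed from an off-shell matter action \citep{fc,ba}. We describe brane matter as a stack of timelike sheets, the level sets of a label $\psi\in[0,1]$. The number of sheets per unit proper length is $\eta=|\nabla\psi|$, their unit normal is $N_A$, and their metric is $h_{AB}=g_{AB}-N_AN_B$. Each sheet carries a tension $\sigma$ and a fluid of velocity $u^A$. The fluid has an identically conserved particle number, of density $n$, an energy density $\rho(n)$ and a pressure $p=n\rho_n-\rho$. Thus
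\begin{equation}
\mathcal L_m=-\eta\,[\sigma+\rho(n)] .
\end{equation}
With the sheets and flow lines held fixed, $n$ varies inversely with the comoving volume, so that
\begin{equation}
\frac{\partial\eta}{\partial g^{AB}}=\frac{\eta}{2}N_AN_B,\qquad
\frac{\partial n}{\partial g^{AB}}=\frac n2(h_{AB}+u_Au_B).
\end{equation}
It follows that $T_{AB}=\eta S_{AB}$ and $T=\eta\tau$, where
\begin{equation}
S_{AB}=(\rho+p)u_Au_B+(p-\sigma)h_{AB},\qquad \tau=3p-\rho-4\sigma .
\end{equation}
We assume $\tau<0$, as is the case for positive tension and $p\le\rho/3$. Differentiating $T=\eta\tau(n)$ gives
\begin{equation}\label{dT}
\frac{\partial T}{\partial g^{AB}}=\frac\eta2\left[\tau N_AN_B+n\tau_n(h_{AB}+u_Au_B)\right].
\end{equation}

Let us define
\begin{equation}\label{defs}
\phi=f_R,\qquad M=1+\frac{f_T}{2\kappa^2},\qquad U=Rf_R+Tf_T-f .
\end{equation}
Inserting Eq.~(\ref{dT}) in Eq.~(\ref{fe0}), and using $\phi R-f=U-Tf_T$, we obtain for any $f$
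\begin{equation}\label{fe}
E_{AB}\equiv\phi G_{AB}+(g_{AB}\Box-\nabla_A\nabla_B)\phi
=-\tfrac12Ug_{AB}+\kappa^2\eta\,\Sigma_{AB},
\end{equation}
\begin{equation}\label{Sigma}
\Sigma_{AB}=S_{AB}+(M-1)\left[\tau h_{AB}-n\tau_n(h_{AB}+u_Au_B)\right].
\end{equation}
The tensor $\Sigma_{AB}$ is tangent to the sheets. It has the perfect-fluid form, with energy density
\begin{equation}\label{En}
\mathcal E(n,M)=\sigma+\rho-(M-1)\tau
\end{equation}
and pressure $n\mathcal E_n-\mathcal E$.

The $N_AN_B$ term of Eq.~(\ref{dT}) is what makes $\Sigma_{AB}$ tangent. \citet{mc} used instead the expression for an isotropic fluid of pressure $P$. This leaves a source $\lambda(T+2P)$ in the normal-normal equation. On a thin dust brane that source is a delta function, which the normal-normal Einstein tensor cannot balance.

\section{The field equations of the thin $f(R,T)$ brane}\label{sec:fe}

We use Gaussian coordinates, $ds^2=dy^2+h_{\mu\nu}dx^\mu dx^\nu$, with the brane at $y=0$ and the RSII symmetry $y\to-y$. Primes denote $\partial_y$, bars denote quantities built from $h_{\mu\nu}$, and $K_{\mu\nu}=h'_{\mu\nu}/2$. The Gauss--Codazzi decomposition gives
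\begin{align}
E_{yy}&=\tfrac12\phi\,(K^2-K_{\mu\nu}K^{\mu\nu}-\bar R)+K\phi'+\bar\Box\phi,\label{Eyy}\\
E_{y\mu}&=\phi\,(\bar\nabla_\nu K^\nu_\mu-\partial_\mu K)-\partial_\mu\phi'+K^\nu_\mu\partial_\nu\phi,\label{Eym}\\
E^\mu_\nu&=(\Pi^\mu_\nu)'+\dots,\qquad
\Pi^\mu_\nu\equiv\phi\,(K\delta^\mu_\nu-K^\mu_\nu)+\phi'\delta^\mu_\nu,\label{Emn}\\
R&=-2K'+\dots\label{Ric}
\end{align}
The omitted terms contain no second $y$-derivatives of $X\equiv(h_{\mu\nu},\phi)$.

We avoid products of distributions by defining the brane as a limit of uniform slabs. Let $X$ be a vacuum solution, even in $y$ and smooth up to $y=0$ on each side, and let the tension and fluid be given on $y=0$. We call this a \emph{thin brane} if, over each compact part of $y=0$, there are even, $C^1$, piecewise smooth fields $X_\epsilon$ with the following properties as $\epsilon\to0$.
\begin{enumerate}
\item[(i)] For $|y|\ge\epsilon$, $X_\epsilon$ is a vacuum solution, and $X_\epsilon-X$ and $X_\epsilon'-X'$ tend uniformly to zero.
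\item[(ii)] For $|y|<\epsilon$, $X_\epsilon$, $X'_\epsilon$, their first two derivatives along the brane, and the inverse metric are uniformly bounded.
\item[(iii)] For $|y|<\epsilon$, $T=\tau/(2\epsilon)+O(1)$ and Eqs.~(\ref{defs}) hold exactly. Equation~(\ref{fe}) holds up to $O(1)$ terms, with $\eta=1/(2\epsilon)$ and the fluid variables of the brane.
\end{enumerate}
We take $X_\epsilon$ and $T$ inside the slab to depend continuously on $\epsilon$. The $O(1)$ terms allow for bounded stresses that hold the slab together. Their integral across it vanishes in the limit.

\medskip
Let us first see what this implies for an arbitrary $f$. By (ii) and Eq.~(\ref{Eyy}), $E_{yy}$ is bounded. Since $\Sigma_{yy}=0$, Eq.~(\ref{fe}) gives
\begin{equation}\label{Ubd}
U=O(1)\quad\text{in the slab}.
\end{equation}
Integrating the tangential part of Eq.~(\ref{fe}) across the slab then gives $2\Pi^\mu_\nu|_{y=\epsilon}=\kappa^2\Sigma^\mu_\nu+O(\epsilon)$, with $M$ in $\Sigma^\mu_\nu$ replaced by its slab average. The left side converges by (i). Since $\partial\mathcal E/\partial M=-\tau\neq0$, the average converges too, and we call its limit $M$. Hence, at $y=0^+$,
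\begin{equation}\label{J1}
\phi\,(K\delta^\mu_\nu-K^\mu_\nu)+\phi'\delta^\mu_\nu=\frac{\kappa^2}{2}\Sigma^\mu_\nu .
\end{equation}

Equations~(\ref{Eym}) and (\ref{Emn}) give $\bar\nabla_\nu\Pi^\nu_\mu=K\partial_\mu\phi-E_{y\mu}$, and $E_{y\mu}=0$ in the bulk. Therefore
\begin{equation}\label{cons}
\kappa^2\bar\nabla_\nu\Sigma^\nu_\mu=2K\partial_\mu\phi .
\end{equation}
Let a dot denote $u^\mu\partial_\mu$. Particle conservation, $\dot n=-n\bar\nabla_\mu u^\mu$, implies
$u^\mu\bar\nabla_\nu\Sigma^\nu_\mu=-\dot{\mathcal E}+\mathcal E_n\dot n=\tau\dot M$, so
\begin{equation}\label{J2a}
\kappa^2\tau\dot M=2K\dot\phi .
\end{equation}
Thus \emph{every thin brane obeys Eqs.~(\ref{J1}) and (\ref{J2a}), whatever the function $f$.}

\medskip
Equation~(\ref{Ubd}) also restricts $f$. Suppose that $\dot\phi\neq0$ on a segment of a flow line, with proper time $t$. Suppose also that the slabs lie on one smooth branch $R(\phi,T)$ of the equation $f_R=\phi$. Let $I$ be a compact interval interior to the range of $\phi$ on the segment.

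The map $(t,\epsilon)\mapsto(\phi_\epsilon,T)|_{y=0}$ is continuous. For small $\epsilon$, its first component lies on opposite sides of $I$ at the two ends of the segment. Its second component tends uniformly to $-\infty$ as $\epsilon\to0$. By the two-dimensional intermediate value (Poincar\'e--Miranda) theorem, its image contains $I\times(-\infty,-T_0]$ for some $T_0$. So $U(\phi,T)$ is bounded on this half-strip.

Now $dU=R\,d\phi+T\,df_T$. At fixed $\phi$, an integration by parts gives
\begin{equation}
f_T\Big|_{T_1}^{T_2}=\frac UT\bigg|_{T_1}^{T_2}+\int_{T_1}^{T_2}\frac{U}{T^2}\,dT .
\end{equation}
Hence $f_T$ has a limit as $T\to-\infty$, approached uniformly on $I$ with an error $O(1/|T|)$. The quantity $M$ in Eq.~(\ref{J1}) is then a function $M(\phi)$ fixed by the theory. It is smooth, by Eq.~(\ref{J1}) and $\dot\phi\ne0$. Equations~(\ref{defs}) and (\ref{J2a}) become
\begin{equation}\label{asym}
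f=\phi R+2\kappa^2[M(\phi)-1]\,T-V,\qquad V\ \text{bounded as}\ T\to-\infty,
\end{equation}
\begin{equation}\label{J2}
K=\frac{\kappa^2}{2}\,\tau M_\phi .
\end{equation}
Under the hypotheses above, then, \emph{a thin brane on which $f_R$ evolves requires the high-density form (\ref{asym}).}

\medskip
We now prove a converse. Let $f$ be given at large $-T$ by Eq.~(\ref{asym}) with $V=V(\phi)$ and $M_\phi\neq0$, where $\phi(R,T)$ is defined by inverting
\begin{equation}\label{ruling}
R=V_\phi-2\kappa^2M_\phi T .
\end{equation}
The inversion is possible, for instance, if $V=0$ and $M_{\phi\phi}\ne0$. Equation~(\ref{ruling}) makes Eq.~(\ref{asym}) stationary in $\phi$, so $f_R=\phi$, $f_T=2\kappa^2(M-1)$ and $U=V$. Since $f_T$ is a function of $f_R$, these theories satisfy $f_{RR}f_{TT}=f_{RT}^2$.

Given a vacuum solution $X$ obeying Eqs.~(\ref{J1}) and (\ref{J2}), we keep it for $|y|\ge\epsilon$ and set
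\begin{equation}
X_\epsilon(x,y)=X\!\left(x,\frac{y^2+\epsilon^2}{2\epsilon}\right)\quad\text{for }|y|<\epsilon .
\end{equation}
This is $C^1$ and satisfies (i) and (ii). In the slab, $X_\epsilon=X(x,0)+O(\epsilon)$ and $X_\epsilon''=X'(x,0^+)/\epsilon+O(1)$. Equations~(\ref{Emn}), (\ref{Ric}), (\ref{J1}) and (\ref{J2}) then give
\begin{equation}
E^\mu_\nu=\frac{\kappa^2}{2\epsilon}\Sigma^\mu_\nu+O(1),\qquad
R=-\frac{\kappa^2\tau M_\phi}{\epsilon}+O(1),
\end{equation}
while $E_{yy}$, $E_{y\mu}$ and $U$ are bounded. We define $T$ in the slab by Eq.~(\ref{ruling}), evaluated at $\phi_\epsilon$. Then $\phi_\epsilon=f_R(R,T)$ exactly and $T=\tau/(2\epsilon)+O(1)$, which proves (iii). Thus, \emph{in these theories, Eqs.~(\ref{J1}) and (\ref{J2}) are sufficient for a thin brane, although $\tau\neq0$.}

For $V=0$, $f$ is homogeneous of degree one in $(R,T)$. Such functions have long been known to make sense when their arguments are measures \citep{gs}, which explains why no square of a delta function arises.

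The bulk is sensitive only to $F(R)\equiv f(R,0)$, and the slab only to large $-T$. We may therefore specify a theory by the two functions $F(R)$ and $M(\phi)$, with $V=0$. The solutions below do not depend on how $f$ is continued between the two regions.

\section{Matter-dominated universes on the $f(R,T)$ brane}\label{sec:mdu}

We take a spatially flat, homogeneous and isotropic brane with $p=0$, so that $\rho\propto a^{-3}$. We write $H=\dot a/a$ and $D=d/d\ln a$, and the deceleration parameter is $q=-1-D\ln H$. Equations~(\ref{Sigma}) and (\ref{En}) reduce to
\begin{equation}\label{dust}
\Sigma_{\mu\nu}=M\rho\,u_\mu u_\nu-(4M-3)\sigma h_{\mu\nu},\qquad
\mathcal E=(4M-3)\sigma+M\rho .
\end{equation}

Consider first $f=R+12k^2+f_2(T)$, with $f_2(0)=0$. This contains the model of \citet{mc}. Here $\phi=1$, so $M$ is constant by Eq.~(\ref{J2a}); for $f_2=2\lambda T$ it equals $1+\lambda/\kappa^2$. With $Q=\kappa^2\mathcal E/6$, Eq.~(\ref{J1}) gives $K^i_j=-Q\delta^i_j$ and $K^t_t=-Q-DQ$. Then $K^2-K_{\mu\nu}K^{\mu\nu}=3(D+4)Q^2$, while $\bar R=3(D+4)H^2$. Since $U=-12k^2$ in the bulk, the $yy$ equation is $(D+4)(Q^2-H^2)=4k^2$. Its general solution is
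\begin{equation}\label{lin}
H^2=\frac{\kappa^4}{36}\left[(4M-3)\sigma+M\rho\right]^2-k^2+\frac{\mathcal C}{a^4},
\end{equation}
with $\mathcal C$ constant. This is the equation of \citet{bdel}, with $\sigma$ and $\rho$ rescaled.

The right side of Eq.~(\ref{lin}) is a combination of $1$, $a^{-3}$, $a^{-4}$ and $a^{-6}$. As $a\to\infty$, $q$ can therefore tend only to $-1$, $1/2$, $1$ or $2$. In particular, \emph{$a\propto t^{5/3}$ is neither a solution nor a late-time limit, for any $\lambda$ and indeed for any $f_2$.}

\medskip
We turn to nonlinear $f$. Following \citet{cr} and \citet{kraus}, we let the brane move through a static bulk,
\begin{equation}\label{bulk}
ds^2=dz^2+a(z)^2(-d\theta^2+d\mathbf x^2),\qquad \phi=\phi(z)>0 .
\end{equation}
Let $W=a_z/a>0$, $J=D\ln\phi$ and $s=-D\ln W$. The $zz$ component of $E^A_B$ is $6\phi W^2+4W\phi_z$. Its other diagonal components are $\phi(3W_z+6W^2)+\phi_{zz}+3W\phi_z$. All must equal $-U/2$, which gives
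\begin{equation}\label{b1}
D\left[(3+J)\phi W\right]=4J\phi W,\qquad U=-4\phi W^2(3+2J).
\end{equation}
The Ricci scalar is $R=-4W^2(5-2s)$, and Eqs.~(\ref{b1}) imply $dU=R\,d\phi$. Hence $d(\phi R-U)=\phi\,dR$. Any pair $(\phi,W)$ that obeys the first of Eqs.~(\ref{b1}), with $DR\neq0$, is therefore a vacuum solution of the theory given parametrically by
\begin{equation}\label{F}
R=-4W^2(5-2s),\qquad F=\phi R-U=-8\phi W^2(1-s-J).
\end{equation}

The brane follows a path $z(t),\theta(t)$ with Lorentz factor $\gamma=a\dot\theta=(1+\dot z^2)^{1/2}$. Since $H=W\dot z$,
\begin{equation}\label{H}
H^2=W^2(\gamma^2-1).
\end{equation}
As in RSII, we keep two copies of the side with smaller $a$. The normal is $\partial_y=-\gamma\partial_z-(\dot z/a)\partial_\theta$, and
\begin{equation}
K^i_j=-W\gamma\,\delta^i_j,\qquad K^t_t=-W(\gamma+D\gamma),\qquad \phi'=-J\phi W\gamma .
\end{equation}
The $tt$ component of Eq.~(\ref{J1}), its difference from the spatial components, and Eq.~(\ref{J2}) become
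\begin{align}
(3+J)\phi W\gamma&=\tfrac12\kappa^2\left[(4M-3)\sigma+M\rho\right],\label{ja}\\
\phi W\,D\gamma&=-\tfrac12\kappa^2M\rho,\label{jb}\\
W(4\gamma+D\gamma)&=\tfrac12\kappa^2(4\sigma+\rho)M_\phi .\label{jc}
\end{align}
Applying $D$ to Eq.~(\ref{ja}), and using Eqs.~(\ref{b1}) and (\ref{jb}), gives $J\phi$ times Eq.~(\ref{jc}). So the last condition follows from the other two wherever $J\neq0$.

By Eqs.~(\ref{cons}), (\ref{J2}) and (\ref{dust}), dust particles have an effective mass proportional to $M$ and follow geodesics of $\hat h_{\mu\nu}=M^2h_{\mu\nu}$. We shall check for acceleration in this metric as well. From $\hat a=Ma$ and $d\hat t=M\,dt$, its deceleration parameter is
\begin{equation}\label{qhat}
\hat q=\frac{q-D\ln(1+\mu)}{1+\mu},\qquad \mu=D\ln M .
\end{equation}

\medskip
For our main family of solutions, fix $\alpha\in(0,1)$ and let $j\in(0,1)$ be the root of $j(1+j)=\alpha(3-j)$. Put $k=\kappa^2\sigma/6$, with $\sigma>0$, and $v=a/(1+a)$. We take
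\begin{equation}\label{fam}
\phi=(1+a)^{-j},\qquad W=k\,(1+a)^{-\alpha}\left(1-\frac{jv}{3}\right)^{-3\alpha/j}.
\end{equation}
Using $Dv=v(1-v)$, one finds
\begin{equation}
J=-jv,\qquad s=\frac{j(1+j)v^2}{3-jv}=\frac{J^2-J+DJ}{3+J},
\end{equation}
and the last equality is the first of Eqs.~(\ref{b1}).

As $a$ runs from $0$ to $\infty$, $s$ increases from $0$ to $\alpha$ and $W$ decreases from $k$ to $0$. Hence $DR>0$, and Eqs.~(\ref{F}) define a single-valued $F$ on $-20k^2<R<0$, with $F_R>0$ and $F\to0$ as $R\to0$. Far from the brane ($a\to0$), the bulk tends to AdS space of radius $1/k$, with $\phi\to1$. The integral $\int\phi a^2dz$ over the retained side, which multiplies the four-dimensional curvature in the action, is finite.

To find the motion of the brane, we write
\begin{equation}
\chi=\frac\rho\sigma=\frac{b}{a^3},\qquad Z=\frac{(3+J)\phi W}{3k},\qquad B=\frac{(3+J)\chi}{4+\chi},
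\end{equation}
with $b>0$ constant. We have $Z\to1$ as $a\to0$, and $D\ln Z=4J/(3+J)\in(-2,0)$ by Eq.~(\ref{b1}). So $Z$ decreases to zero, and $1/Z$ grows no faster than $a^2$. Equations~(\ref{ja}) and (\ref{jb}) are equivalent to
\begin{equation}\label{ode}
M=\frac{3+Z\gamma}{4+\chi},\qquad D\gamma=-B\left(\gamma+\frac3Z\right).
\end{equation}
The second equation is linear. For any $c>0$, it has the solution
\begin{equation}\label{gamma}
\gamma=Y\left[1+cb+3\int_a^\infty\frac{B}{ZY}\,d\ln a\right],\qquad
Y=\exp\int_a^\infty B\,d\ln a .
\end{equation}
Both integrals converge, because $B=O(a^{-3})$ and $B/Z=O(a^{-1})$. Moreover $\gamma>1$, and $\gamma\to1+cb$ as $a\to\infty$. Since $J<0$, Eq.~(\ref{ode}) defines $M$ as a function of $\phi$, and Eq.~(\ref{jc}) holds.

We must still check that this $M(\phi)$ defines a function $f$. Fix $c$ and an initial scale factor $a_1>0$, and let $b$ be small, which is the low-energy regime $\rho\ll\sigma$. On $a\ge a_1$, the functions $B$ and $B/Z$, their $D$-derivatives and their integrals are uniformly $O(b)$. Equations~(\ref{ode}) and (\ref{gamma}) then give, uniformly,
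\begin{equation}\label{exp}
\gamma=1+b\Gamma+O(b^2),\qquad D\gamma=b\,D\Gamma+O(b^2),\qquad D^2\gamma=O(b),
\end{equation}
where
\begin{equation}\label{Gam}
\Gamma=c+\frac14\int_a^\infty(3+J)\left(1+\frac3Z\right)\frac{d\ln a}{a^3}.
\end{equation}
By Eq.~(\ref{jc}),
\begin{equation}
M_\phi=\frac{W}{3k}\,\frac{4\gamma+D\gamma}{4+\chi},\qquad D\ln M_\phi=-s+O(b).
\end{equation}
Since $s\ge s(a_1)>0$, for small enough $b$ we have $M_\phi>0$ and $M_{\phi\phi}\neq0$ on all of $a\ge a_1$. Equations~(\ref{asym}) and (\ref{ruling}), with $V=0$, therefore define a single-valued $f$ at high density. By Section~\ref{sec:fe}, Eqs.~(\ref{fam}) and (\ref{gamma}) describe an exact thin brane of this theory.

Its deceleration parameter follows from Eq.~(\ref{H}):
\begin{equation}\label{q}
q=-1+s-\frac{\gamma\,D\gamma}{\gamma^2-1}.
\end{equation}
As $a\to\infty$, $D\gamma\to0$ and $Ha^\alpha$ tends to a positive constant. Hence
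\begin{equation}\label{late}
q\to\alpha-1,\qquad a\sim\mathrm{const}\times t^{1/\alpha}.
\end{equation}
For small $a$, the factor $(3+J)(1+3/Z)/4$ in Eq.~(\ref{Gam}) is $3+O(a)$. So $\Gamma=c+a^{-3}[1+O(a)]$ and $D\Gamma=-3a^{-3}[1+O(a)]$. Equations~(\ref{H}), (\ref{exp}) and (\ref{q}) give
\begin{equation}\label{early}
H^2=\frac{\kappa^4\sigma}{18}\,\rho\,(1+ca^3)\,[1+O(a)+O(b)],\qquad
q=\frac{1-2ca^3}{2(1+ca^3)}+O(a)+O(b).
\end{equation}
The $O(a)$ terms depend only on $\alpha$, while the $O(b)$ terms depend also on $c$ and $a_1$. The leading terms are those of flat $\Lambda$CDM, with $8\pi G=\kappa^4\sigma/6$ and $\Omega_\Lambda/\Omega_m=ca^3$.

From Eq.~(\ref{ode}), $\mu=DZ/(3+Z)+O(b)>-1/2+O(b)$, so $\hat a$ increases with $a$. Both $\mu$ and $D\mu$ are $O(a)+O(b)$ at small $a$, and both tend to zero as $a\to\infty$. By Eq.~(\ref{qhat}), $\hat q$ has the same early form and the same limit as $q$.

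We have thus proved the following. \emph{For every $\alpha\in(0,1)$, $c>0$ and $a_1>0$, and all sufficiently small $b$, there is an $f(R,T)$ theory with an exact dust-brane solution on $a\ge a_1$, in an empty and asymptotically AdS bulk with $f_R>0$, that obeys Eqs.~(\ref{late}) and (\ref{early}). For small $a_1$, it passes from a matter era with $q\simeq1/2$ to permanent acceleration, in both $h_{\mu\nu}$ and $\hat h_{\mu\nu}$.} The law $t^{5/3}$ is the case $\alpha=3/5$, for which $j=(\sqrt{61}-4)/5$.

\medskip
A second family is elementary, and reaches back to the initial singularity. Take $M=\phi^{1/3}$ and $V=0$, so that at high density
\begin{equation}
f=-2\kappa^2T-2\left(-\tfrac23\kappa^2T\right)^{3/2}R^{-1/2}.
\end{equation}
For constants $0<k\le\kappa^2\sigma/6$ and $\beta>-1$, $\beta\neq0$, put $M_*=1+\beta$ and $\xi=-\beta\sigma/(M_*\rho)\propto a^3$. We claim that
\begin{equation}\label{sol2}
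M=M_*(1-\xi),\qquad W=\frac{k}{M^2},\qquad \gamma=\frac{\kappa^2(\sigma+\rho)}{6k}
\end{equation}
is a solution.

Indeed, $J\phi W=-9kM_*\xi$ and $(3+J)\phi W=3kM_*(1-4\xi)$, so Eq.~(\ref{b1}) holds. Equations~(\ref{jb}) and (\ref{jc}) follow at once from $\phi W=kM$ and $M_\phi=1/(3M^2)$. Equation~(\ref{ja}) reduces to $(M-1)\rho=\beta(\sigma+\rho)$, which is the first of Eqs.~(\ref{sol2}). The bulk theory is
\begin{equation}
R=\frac{4k^2(7M-12M_*)}{M^5},\qquad F=\frac{8k^2(14M-15M_*)}{M^2}.
\end{equation}
As $dR/dM=16k^2(15M_*-7M)/M^6$, $F(R)$ is single-valued for $-8/7<\xi<1$. In this range, Eq.~(\ref{H}) gives the exact Friedmann equation
\begin{equation}\label{closed}
H^2=\frac{\kappa^4(\sigma+\rho)^2/36-k^2}{\left[1+\beta\,(1+\sigma/\rho)\right]^4}.
\end{equation}

The numerator is the RSII expression. Let $q_{\rm RS}$ be the deceleration parameter that it would give alone. Since $\mu=-3\xi/(1-\xi)$,
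\begin{equation}\label{q2}
q=q_{\rm RS}-\frac{6\xi}{1-\xi},\qquad
\hat q=\frac{1-\xi}{1-4\xi}\,q_{\rm RS}+\frac{3\xi(1+8\xi)}{(1-4\xi)^2}.
\end{equation}
With the RS tuning $k=\kappa^2\sigma/6$, the numerator has no constant term and $q_{\rm RS}=(\sigma+2\rho)/(2\sigma+\rho)$. If also $\beta<0$, then $q$ decreases strictly from $2$ to $-\infty$ and changes sign exactly once. For $|\beta|\ll1$, it does so at $\xi\simeq1/13$ and passes through $-0.4$ at $\xi\simeq3/23$. The solution ends in a singularity at $\xi=1$.

In this tuned case only $h_{\mu\nu}$ accelerates, since $\hat q>0$ for as long as $\hat a$ grows ($\xi<1/4$). If instead $k<\kappa^2\sigma/6$ and $|\beta|$ is small enough, $q_{\rm RS}$ turns negative while $|\xi|$ is still small, and both metrics accelerate.

\section{Conclusions}\label{sec:dis}

We have derived the junction conditions of a thin brane for arbitrary $f(R,T)$, and solved them together with the bulk equations for a brane with tension and dust.

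The conditions of Section~\ref{sec:fe} reduce to those of \citet{israel} in Einstein gravity. They show that the traceless condition of \citet{rosa} is not needed for every nonlinear $f$. Our examples have $f_{RR}f_{TT}=f_{RT}^2$ at high density, which is the case left out of the scalar-tensor representation in that work. The closest precedent for Eqs.~(\ref{J1}) and (\ref{J2}) is in $f(R)$ gravity. There \citet{dss} allowed $K\neq0$ by postulating a conformal coupling of brane matter to $f_R$, including the one for which particle masses scale as $\phi^{1/3}$. Here the coupling is derived from the $T$-dependence of the action, and the tension scales as $4M-3$ instead of $M^4$.

For $f=R+2\lambda T$, the coupling only rescales the tension and the density. This agrees with the argument of \citet{fc} that a separate term $f_2(T)$ merely redefines the matter sector. In four dimensions, the same model was already known to lack a transition to acceleration \citep{vc}. The theories constructed here are not separable, so that argument does not apply to them.

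The value $q=-0.4$ of \citet{mc} cannot persist on a thin dust brane of the linear theory. It reappears as the late-time limit of one member of the family (\ref{fam}), which covers every limit between $-1$ and $0$ and also has a matter era. Power-law expansion driven by a bulk scalar is well known \citep{cr,lrm}, as is its use for late acceleration \citep{bd}. The exact solutions of the first two works have exponential potentials and one brane component with a constant equation of state. Ours carry tension and dust together through the transition, with no matter field in the bulk.

Supernovae indicate a present acceleration \citep{riess,perl}, and the microwave background is well described by flat $\Lambda$CDM with $\Omega_m\simeq0.3$ \citep{planck}. To reproduce this background, choose a small present scale factor $a_0$, set $ca_0^3=7/3$, take $a_1\ll a_0$, and then take $b$ small. By Eq.~(\ref{early}), the present deceleration parameter and the transition redshift come arbitrarily close to $-0.55$ and $(14/3)^{1/3}-1\simeq0.67$, for every $\alpha$. The future differs from $\Lambda$CDM, since $H\to0$.

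These results have limits. The function $f$ is built for the solution, and the scale of the acceleration is put in through $c$, $k$ or $\beta$, so its smallness is not explained. The thin limit is that of slabs with sharp faces and bounded internal stresses. This matters, because in both families the level curves of $f_R$ are ordered oppositely at $T=0$ and at high density, so we expect a profile falling continuously to zero to require a two-sheeted $f$. Finally, we have not included radiation, studied stability or local tests of gravity, or fitted any data.

\end{document}
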